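\documentclass[11pt]{amsart}
\usepackage[a4paper,hscale=0.74,vscale=0.78,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{ass}{Assumption}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\rc}{\operatorname{rc}^\delta}
\newcommand{\syc}{\operatorname{sc}^\delta}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ee}{\mathrm e}
\newcommand{\Off}{\mathcal O}
\renewcommand{\phi}{\varphi}

\title[The sticky coupling as a Markov process]{The sticky coupling as a Markov process:\\ uniqueness, ergodicity and improved bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eberle and Zimmer obtained a sticky coupling of two diffusions with different drifts as a subsequential limit. We show that it is the unique weak solution of a stochastic differential equation with a boundary condition on the diagonal. It is therefore a strong Markov process, and its continuous and discrete approximations converge. This holds in every dimension, for locally bounded measurable drifts and multiplicative noise, without any contractivity. For additive noise and drifts that contract at large distances, we sharpen the bound on $P[X_t\ne Y_t]$, extend it to unbounded drift differences, and prove that the pair is exponentially ergodic with a dimension-free rate. A second, anticipating coupling halves the exponent with which the non-convexity of the drift enters the bound.
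\end{abstract}

\maketitle

\section{Introduction}

Let $(X_t)$ and $(Y_t)$ be diffusions on $\R^d$ with a common invertible diffusion coefficient,
\begin{alignat}{2}
dX_t&=b(t,X_t)\,dt+\sigma(X_t)\,dB_t,&\qquad X_0&=x,\label{eqX}\\
dY_t&=\tilde b(t,Y_t)\,dt+\sigma(Y_t)\,d\tilde B_t,&\qquad Y_0&=y.\label{eqY}
\end{alignat}
We look for a coupling under which $X_t=Y_t$ is likely at every time $t$. The difference $m=b-\tilde b$ separates the two processes whenever they meet, so they have to be brought together over and over again.

Howitt \cite{Ho} constructed such a coupling for one-dimensional Brownian motions with drift. The multidimensional case is due to Eberle and Zimmer \cite{EZ}. They assume that $\sigma=\Id$, that the drifts are locally Lipschitz, that $m$ is bounded, and that $b$ contracts at large distances. They interpolate between the reflection coupling of \cite{LR} and the synchronous coupling in a layer of width $\delta$ around the diagonal, and extract a weak limit along a sequence $\delta\downarrow0$. In the limit, $|X_t-Y_t|$ is dominated by a one-dimensional sticky diffusion, which yields bounds on $P[X_t\neq Y_t]$ uniformly in time. The method was extended to McKean--Vlasov equations in \cite{DEGS} and to Markov chains in \cite{DEEGM}, where the dominating one-dimensional chain is shown to converge as the step size vanishes. In \cite{DES}, sticky couplings serve as control variates. That application requires ergodic properties of the pair $(X,Y)$, and it is carried out in discrete time.

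These arguments control the distance, but they do not identify the pair. To our knowledge it has remained open whether the limit is unique, whether it is a Markov process, and whether it is ergodic. The theory of Wentzell boundary conditions, see \cite{TW}, concerns hypersurfaces, whereas the diagonal has codimension $d$ and the diffusion matrix of the pair has no limit there. The difference $X-Y$ resembles a sticky Walsh diffusion \cite{IKPY,To}. However, its direction changes during an excursion, and its coefficients depend on $X$, which is driven by the same noise.

In this article we answer all three questions affirmatively. Uniqueness and the Markov property need none of the four hypotheses listed above. The proof rests on two facts. First, a reflection coupling conditioned not to meet can be started \emph{on} the diagonal, in a prescribed direction, in exactly one way. Second, the sticky coupling always leaves the diagonal in the direction of $m$. A last exit decomposition, in the spirit of \cite{Ma}, then expresses the law off the diagonal through the law on the diagonal at earlier times. Since the law of $X_t$ is known, this closes to a Volterra equation, which has at most one solution. We also improve the quantitative part of \cite[Theorem 1]{EZ}.

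\smallskip
\textbf{Outline:} Section \ref{secMain} states the results. Section \ref{secCond} treats the conditioned reflection coupling. The sticky coupling is constructed, and the theorems are proved, in Section \ref{secProofs}. References to \cite{EZ} follow the numbering of the arXiv version.

\section{Main results}\label{secMain}

\subsection{The sticky coupling}

\begin{ass}\label{A1}
The drifts $b,\tilde b$ are Borel measurable and locally bounded, and $\sigma$ is locally Lipschitz and invertible at every point. Solutions of \eqref{eqX} and \eqref{eqY} do not explode, whatever the initial time and position.
\end{ass}

Let $n(x,y)$ be the unit vector in the direction of $\sigma(y)^{-1}(x-y)$, with $n(x,x)=0$, and let $Q=\Id-2nn^T$. Thus $Q$ is the reflection of \cite{LR} off the diagonal and the identity on it. Put $r_t=|X_t-Y_t|$, and let $\ell^0(r)$ be the right local time of this semimartingale at zero. We consider the system
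\begin{gather}
dX_t=b(t,X_t)\,dt+\sigma(X_t)\,dB_t,\qquad dY_t=\tilde b(t,Y_t)\,dt+\sigma(Y_t)\,Q(X_t,Y_t)\,dB_t,\label{sde}\\
\ell^0_t(r)=2\int_0^t|m(s,X_s)|\,I(r_s=0)\,ds.\label{stick}
\end{gather}

There are two standard approximations. The first is that of \cite{EZ}. Take Lipschitz functions $\rc,\syc:\R_+\to[0,1]$ whose squares sum to one, with $\rc(0)=0$, $\rc>0$ on $(0,\delta)$ and $\rc=1$ on $[\delta,\infty)$. For independent Brownian motions $B^1,B^2$, let $(X^\delta,Y^\delta)$ solve \eqref{eqX}, \eqref{eqY} with
\begin{equation}\label{approx}
dB=\rc(r)\,dB^1+\syc(r)\,dB^2,\qquad d\tilde B=\rc(r)\,Q\,dB^1+\syc(r)\,dB^2 .
\end{equation}
The second, for $\sigma=\Id$, is the maximal reflection coupling of Euler schemes used in \cite{DES,DEEGM}. Given the state $(x,y)$ at time $t$, let $\hat x=x+hb(t,x)$, $\hat y=y+h\tilde b(t,y)$ and $z=\hat x-\hat y$, and draw a standard normal vector $g$. The next state $(X',Y')$ has $X'=\hat x+\sqrt h\,g$. With probability $1\wedge\exp((|g|^2-|g+z/\sqrt h|^2)/2)$ one sets $Y'=X'$, and otherwise $Y'=\hat y+\sqrt h\,Q(\hat x,\hat y)g$.

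\begin{thm}[Sticky coupling]\label{T1}
Suppose that Assumption \ref{A1} holds, and let $x,y\in\R^d$.
\begin{itemize}
\item[(i)] The system \eqref{sde}, \eqref{stick} has a weak solution starting at $(x,y)$, and it is unique in law. The solution is a coupling of \eqref{eqX} and \eqref{eqY} and a strong Markov process, time-homogeneous if the drifts are. If $x=y$, then $P[X_t=Y_t]\to1$ as $t\downarrow0$.
\item[(ii)] For every choice of $\rc$ and $\syc$, the processes $(X^\delta,Y^\delta)$ converge in law to this solution as $\delta\downarrow0$.
\item[(iii)] If $\sigma=\Id$ and the drifts are continuous, then the linearly interpolated coupled Euler schemes converge in law to the same solution as $h\downarrow0$.
\end{itemize}
\end{thm}

We call this solution \emph{the} sticky coupling. By (ii), it is the coupling of \cite[Theorem 1]{EZ} whenever the latter is defined.

\begin{rem}[The boundary condition]
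Equation \eqref{sde} alone does not determine the law. For $d=1$, $\sigma=b=1$ and $\tilde b=0$, it is also solved by $(t+B_t,-B_t)$, which spends no time on the diagonal. By Lemma \ref{Lloc} below, every solution of \eqref{sde} satisfies \eqref{stick} with ``$\ge$''. Equality means that nothing but the drift pushes the pair apart.
\end{rem}

\subsection{Long time bounds}

\begin{ass}\label{A2}
We have $\sigma=\Id$, and $\ip{x-y}{b(t,x)-b(t,y)}\le\kappa(|x-y|)\,|x-y|^2$ for all $t,x,y$, where $\kappa:\R_+\to\R$ is Lipschitz and equal to a negative constant near infinity.
\end{ass}

\begin{ass}\label{A3}
There is a constant $M\in[0,\infty)$ with $|m(t,x)|\le M$ for all $t,x$.
\end{ass}

These are the two assumptions of \cite{EZ}. Let $a(r)=\kappa(r)r$ and consider
\begin{equation}\label{oned}
d\xi_t=(M+a(\xi_t))\,dt+2\,I(\xi_t>0)\,dW_t
\end{equation}
on $\R_+$. Its invariant probability measure gives $(0,\infty)$ the mass
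\[
\pi_M=\frac{M\Theta_M}{1+M\Theta_M},\qquad\text{where}\quad \Theta_M=\frac12\int_0^\infty\exp\Big(\frac12\int_0^r(M+a(u))\,du\Big)dr .
\]
For $M=0$ the process is absorbed at zero, and we write
\[
F(t,r)=P_r[\xi_t>0],\qquad k(t)=\partial_rF(t,0).
\]

We recall the explicit constants of \cite{EZ}, which go back to \cite{Eb}. Let $\phi(r)=\exp(-\frac12\int_0^r(M+a)^+)$ and $\Phi(r)=\int_0^r\phi$. Let $R_0$ be the smallest $R\ge0$ with $M+a\le0$ on $[R,\infty)$, and $R_1$ the smallest $R\ge R_0$ with $R(R-R_0)(M+a(r))/r\le-4$ for all $r\ge R$. Set
\[
c_M=\Big(2\int_0^{R_1}\frac{\Phi}{\phi}\Big)^{-1},\qquad \epsilon_M=\min\Big\{\Big(2\int_0^{R_1}\frac1\phi\Big)^{-1},\,c_M\Phi(R_1)\Big\},\qquad \phi_M=\phi(R_0).
\]
In \cite[Section 3.2.2]{EZ}, a concave function $f_M$ with Lipschitz derivative is constructed such that
\begin{equation}\label{fM}
f_M(0)=0,\qquad \phi_M/2\le f_M'\le1,\qquad 2f_M''+(M+a)f_M'\le-\epsilon_M-c_Mf_M\quad\text{a.e.}
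\end{equation}
For $M=0$, the process $\ee^{c_0t}(f_0(\xi_t)+\epsilon_0/c_0)$ is thus a supermartingale until absorption, and so
\begin{equation}\label{Fbound}
F(t,r)\le\frac1{\epsilon_0}\,\frac{c_0}{\ee^{c_0t}-1}\,r .
\end{equation}

\begin{thm}\label{T2}
Under Assumptions \ref{A1} and \ref{A2}, the sticky coupling satisfies for all $t>0$
\begin{equation}\label{B1}
P[X_t\ne Y_t]\le F(t,|x-y|)+\int_0^tk(t-s)\,E|m(s,Y_s)|\,ds,\qquad\text{and}\quad\int_0^\infty k\le\Theta_0 .
\end{equation}
If Assumption \ref{A3} holds as well, then, on an extended probability space, $|X-Y|$ is dominated by a solution of \eqref{oned} starting at $|x-y|$, and
\begin{equation}\label{B2}
P[X_t\ne Y_t]\le F(t,|x-y|)+\pi_M .
\end{equation}
\end{thm}

The bound \eqref{B1} does not need $m$ to be bounded. The decay rate in \eqref{B2} does not depend on $M$. In \cite[Theorem 2]{EZ} this was achieved only for a modified coupling, and with the right hand side of \eqref{Fbound} in place of $F$.

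\begin{example}[Ornstein--Uhlenbeck processes]\label{exOU}
Let $b(x)=-Kx$ with $K>0$, so that $\kappa=-K$, and let $m$ be a constant vector of length $M$. If $M=0$, then $F(t,|x-y|)$ equals the total variation distance between the laws of $X_t$ and $Y_t$. If $M>0$, then every coupling in which $B$ and $\tilde B$ are Brownian motions for a common filtration satisfies
\[
\liminf_{t\to\infty}\frac1t\int_0^tP[X_s\ne Y_s]\,ds\ \ge\ \pi_M ,
\]
see the appendix. Moreover, $\pi_M/M\to\Theta_0$ as $M\downarrow0$. So for constant $\kappa$, none of $F$, $\pi_M$ and $\Theta_0$ can be lowered within this class of couplings.
\end{example}

Next we consider the pair itself. Let $p_t(x,y;\cdot)$ be the law of $(X_t,Y_t)$ under the sticky coupling.

\begin{thm}[Ergodicity]\label{T3}
Suppose that Assumptions \ref{A1}--\ref{A3} hold, and let
\[
\gamma=\tfrac12\min(\epsilon_M,c_M/2)\,\exp\big(-4M^2/(c_M\phi_M^2)\big).
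\]
Then for all $t>0$ and $x,y,x',y'\in\R^d$,
\[
\|p_t(x,y;\cdot)-p_t(x',y';\cdot)\|_{TV}\le F(t/2,|x-x'|)+\ee^{-\gamma t}\Big(1+\frac{2M}{c_M}+|x-y|+|x'-y'|\Big).
\]
If the drifts do not depend on time, then the sticky coupling has a unique invariant probability measure. It converges to it in total variation at an exponential rate depending only on $M$ and $\kappa$.
\end{thm}

For non-convex drifts, $\pi_M$ is far from the best bound once anticipating couplings are allowed.

\begin{thm}\label{T4}
Under Assumptions \ref{A1}--\ref{A3}, there is a coupling of \eqref{eqX} and \eqref{eqY} such that for all $t>0$,
\[
P[X_t\ne Y_t]\le F(t,|x-y|)+\frac M{\sqrt{c_0}}\bigg(1+\sqrt{\log\Big(2+\frac{8\sqrt{c_0}}{\epsilon_0\phi_0}\Big)}\,\bigg).
\]
\end{thm}

\begin{example}[A high barrier]\label{exBar}
Fix $K,L>0$. Let $\kappa=L$ on $[0,\mathcal R]$, $\kappa=-K$ on $[\mathcal R+1,\infty)$, and let $\kappa$ be affine in between. Then $\frac12\int_0^\infty a^+=L\mathcal R^2/4+O(\mathcal R)$ as $\mathcal R\to\infty$. Hence each of $\Theta_0$, $1/c_0$, $1/\epsilon_0$ and $1/\phi_0$ is $\exp(L\mathcal R^2/4+O(\mathcal R))$. As $\Theta_M\ge\Theta_0$, the bound $\pi_M$ of \cite{EZ} is small only if $M\exp(L\mathcal R^2/4+O(\mathcal R))$ is small. The last term in Theorem \ref{T4} equals $M\exp(L\mathcal R^2/8+O(\mathcal R))$.
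\end{example}

The proof of Theorem \ref{T4} combines Girsanov's theorem with the usual telescoping argument of perturbation theory, cf.\ \cite{RS}. A similar gain of a square root is known for invariant measures of reversible processes \cite{GLWY} and of Gibbs samplers \cite{LSZ}.

\subsection{Outlook}
We prove optimality only for constant $\kappa$ and for the class of couplings in Example \ref{exOU}. For general $\kappa$, we do not know the best bound over all couplings. In particular, we do not know whether the constant $1/8$ in Example \ref{exBar} can be lowered.

\section{Reflection couplings conditioned to avoid the diagonal}\label{secCond}

Until the localization step in the proof of Theorem \ref{T1}, we assume:
\begin{equation}\tag{B}\label{bdd}
\text{$b,\tilde b$ are bounded with compact support, $\sigma$ is Lipschitz, and $\sigma,\sigma^{-1}$ are bounded.}
\end{equation}
We fix a time horizon $t_0$. Constants $C$, and those implicit in $O(\cdot)$, are deterministic and depend only on $t_0$, $d$ and the coefficients. We write $\Off=\{(x,y):x\ne y\}$ and $\Pi_v=\Id-vv^T$. The norm $\|\cdot\|$ of a matrix is the Hilbert--Schmidt norm. On $\R^{2d}$ we use the Euclidean norm of the coordinates $(z,S)=(x-y,(x+y)/2)$.

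\subsection{Measurable drifts}
We use the following classical result, see \cite[Chapter 5]{Kr} and \cite[Chapters II and IV]{LSU}. Let $p>d+2$ and let $v$ be a bounded Borel vector field. For $g\in L^p([0,t_0]\times\R^d)$, the equation
\begin{equation}\label{pde}
\partial_tU+\tfrac12\operatorname{tr}(\sigma\sigma^T\nabla^2U)+\ip v{\nabla U}=-g,\qquad U(t_0,\cdot)=0,
\end{equation}
has a solution in $W^{1,2}_p$ with $U$ and $\nabla U$ continuous, and
\[
\|U\|_{W^{1,2}_p}+\|U\|_\infty+\|\nabla U\|_\infty\le C_{p,v}\|g\|_p .
\]
The solution is classical if $v=0$ and $g\in C_c^\infty$.

Suppose that $dX=v_t\,dt+\sigma(X)\,dB$ for an adapted process $(v_t)$ with $E\int_0^{t_0}|v_t|\,dt\le C_0$. It\^o's formula for the classical solutions gives Krylov's estimate
\begin{equation}\label{kry}
E\int_0^{t_0}|g(t,X_t)|\,dt\le C_p(1+C_0)\|g\|_p,
\end{equation}
first for smooth $g\ge0$ and hence for all Borel $g$. By approximation, It\^o's formula for $X$ extends to $W^{1,2}_p$. Moreover, if such processes $X^j$, with a common $C_0$, converge almost surely and uniformly to $X$, then $X$ satisfies \eqref{kry} too. Approximating $g$ by continuous functions, we get
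\begin{equation}\label{kconv}
E\int_0^{t_0}|g(t,X^j_t)-g(t,X_t)|\,dt\longrightarrow0\qquad\text{for every }g\in L^p.
\end{equation}
Together with Skorokhod's representation, this allows us to pass to weak limits in the drift terms.

Now consider an equation for $\bs X=(X,Y)$ of the form
\begin{equation}\label{gen}
d\bs X=\big(b(t,X),\tilde b(t,Y)\big)\,dt+\Lambda(\bs X)\,dt+\Sigma(\bs X)\,d\bar W,
\end{equation}
in which $X$ and $Y$ have the diffusion matrices $\sigma\sigma^T(X)$ and $\sigma\sigma^T(Y)$. The next lemma applies the transformation of Zvonkin and Veretennikov \cite{Zv,Ve}, in the form of \cite{Zh}, to each component.

\begin{lem}\label{Lzv}
Let $\bs X,\bs X'$ solve \eqref{gen} with the same Brownian motion $\bar W$. Write $\Delta=\bs X-\bs X'$, $\Lambda=\Lambda(\bs X)$, $\Lambda'=\Lambda(\bs X')$ and so on, and assume $E\int(|\Lambda|+|\Lambda'|)\,dt<\infty$. For each $\eta\in(0,1/2)$ there is $h>0$ with the following property. On any time interval of length $h$, there are adapted processes $\hat\Delta$ and $G\ge0$ with $|\hat\Delta-\Delta|\le\eta|\Delta|$, $\int G^2dt<\infty$, and
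\begin{equation}\label{zv}
d\hat\Delta=(\Id+O(\eta))\big((\Lambda-\Lambda')\,dt+(\Sigma-\Sigma')\,d\bar W\big)+O(G|\Delta|)\big(\Lambda'dt+\Sigma'd\bar W\big).
\end{equation}
Pathwise uniqueness holds up to the exit from any open set on which $\Lambda$ and $\Sigma$ are locally Lipschitz. If $\Lambda=0$ and $\Sigma$ is Lipschitz, then there is a unique strong solution.
\end{lem}

\begin{proof}
Solve \eqref{pde} componentwise with $v=b$, $g=b\,I_{[s,s+h]}$ and $p=2(d+3)$. Call the solution $U$, define $\tilde U$ likewise from $\tilde b$, and put $\bs U(t,x,y)=(U(t,x),\tilde U(t,y))$. Then $\|\nabla\bs U\|_\infty\le Ch^{1/p}\le\eta$ for small $h$. On $[s,s+h]$,
\[
d\big(\bs X+\bs U(t,\bs X)\big)=(\Id+\nabla\bs U)(\Lambda\,dt+\Sigma\,d\bar W).
\]
Let $\hat\Delta=\Delta+\bs U(t,\bs X)-\bs U(t,\bs X')$. Let $G$ be the sum of the spatial maximal function of $|\nabla^2U|$ at $X$ and $X'$ and that of $|\nabla^2\tilde U|$ at $Y$ and $Y'$. The pointwise inequality for Sobolev functions gives $|\nabla\bs U(t,\bs X)-\nabla\bs U(t,\bs X')|\le CG|\Delta|$, and \eqref{zv} follows. The maximal inequality in $L^p$ and \eqref{kry} with exponent $d+3$ give $E\int G^2dt<\infty$.

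While both solutions stay in a compact set on which $\Lambda$ and $\Sigma$ are Lipschitz, $|\hat\Delta|^2\exp(-C'\int(1+G^2)\,dt)$ is a local supermartingale for large $C'$. So it stays at zero once it is zero, which is pathwise uniqueness. If $\Lambda=0$ and $\Sigma$ is Lipschitz, a weak solution is obtained by mollifying the drifts and using \eqref{kconv}. It is strong by the Yamada--Watanabe theorem.
\end{proof}

Since $|\nabla n|\le C(1+1/r)$, the function $\rc(r)Q$ is Lipschitz. Hence $(X^\delta,Y^\delta)$ is well defined. Patching these processes, stopped at distance $\delta$, gives a solution of \eqref{sde} up to the first meeting time.

\subsection{The conditioned process}
On $\Off$ we use the functions
\begin{gather*}
r=|z|,\quad e=z/r,\quad \rho=|\sigma(y)^{-1}z|,\quad\lambda=r/\rho,\quad D=\sigma(x)-\sigma(y),\quad\beta=b(t,x)-\tilde b(t,y),\\
\Gamma=\ip e\beta+\|\Pi_eD\|^2/(2r),\qquad q=2n/\rho+q_0,\qquad q_0=D^Te/r .
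\end{gather*}
Here $D=O(r\wedge1)$, the functions $\lambda$, $1/\lambda$, $\Gamma$, $q_0$ are bounded, and $|\nabla q_0|\le C/r$. For a solution of \eqref{sde}, the difference $Z=X-Y$ satisfies on $\{r>0\}$
\begin{equation}\label{dZ}
dZ=\beta\,dt+(D+2\lambda\,en^T)\,dB,\qquad dr=\Gamma\,dt+r\ip q{dB}.
\end{equation}
Weighting by $r$, as in the passage from Brownian motion to the three-dimensional Bessel process, leads to
\begin{equation}\label{cond}
dX=b(t,X)\,dt+\sigma(X)(dB+q\,dt),\qquad dY=\tilde b(t,Y)\,dt+\sigma(Y)\,Q\,(dB+q\,dt).
\end{equation}
Let $w=(s,x,\theta,u)\in[0,t_0]\times\R^d\times S^{d-1}\times\R_+$, and put
\[
A_t=\int_s^t\frac{dv}{r_v},\qquad J_t=\int_s^t\frac{\Gamma_v}{r_v}\,dv,\qquad\text{so that }|J_t|\le CA_t .
\]
A \emph{solution from $w$} is a continuous weak solution of \eqref{cond} on $[s,t_0]$ with $(X_s,Y_s)=(x,x-u\theta)$ such that, almost surely, $r_t>0$ for $t>s$, $A_{t_0}<\infty$, and $e_t\to\theta=:e_s$ as $t\downarrow s$. The case $u=0$ is allowed.

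\begin{lem}\label{Lmom}
For any solution from any $w$, and any $j\in\mathbb N$, the increments of $(X,Y,e,A)$ over an interval of length $h$ have $L^j$ norm at most $C_j\sqrt h$. All exponential moments of $A_{t_0}$ are bounded uniformly in $w$. The same bounds hold for solutions up to a stopping time.
\end{lem}

\begin{proof}
The map $z\mapsto z/|z|$ is constant along rays, and the noise of $Z$ is radial up to $O(r\wedge1)$. Hence It\^o's formula gives
\begin{equation}\label{polar}
dr=\Big(\frac{4\lambda^2}r+O(1)\Big)dt+\ip{2\lambda n+O(r\wedge1)}{dB},\qquad de=O(1/r)\,dt+O(1)\,dB.
\end{equation}
Let $\psi$ be smooth and non-decreasing, equal to the identity on $[0,1]$ and constant on $[2,\infty)$. Apply It\^o's formula to $\sqrt h\,\psi(r/\sqrt h)$. It shows that the integral of $I(r\le\sqrt h)/r$ over an interval of length at most $h$ has conditional expectation at most $C\sqrt h$, given the past. The integral of $I(r>\sqrt h)/r$ is at most $\sqrt h$. By Khasminskii's lemma,
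\[
E[(A_{t+h}-A_t)^j\mid\mathcal F_t]\le j!\,(C\sqrt h)^j .
\]
The exponential moments follow by splitting $[s,t_0]$ into short intervals. The bounds for $X$, $Y$ and $e$ follow from \eqref{cond}, \eqref{polar} and Burkholder's inequality.
\end{proof}

\begin{lem}\label{Lh}
Let $u>0$, and let $(X,Y)$ solve \eqref{sde} from $(x,x-u\theta)$ at time $s$ up to the meeting time $T$. There is a probability measure $\hat P$ under which $(X,Y)$ is a solution from $w=(s,x,\theta,u)$, and for bounded Borel $f$ and $s<t\le t_0$,
\begin{equation}\label{htr}
E[f(X_t,Y_t);t<T]=u\,\hat E\big[f(X_t,Y_t)\exp(J_t)/r_t\big],\qquad P[t<T]\le\frac{Cu}{\sqrt{t-s}}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{dZ}, $\mathcal E_t=r_t\exp(-J_t)/u$ satisfies $d\mathcal E=\mathcal E\ip q{dB}$ before $T$. Let $T_j$ be the first time at which $r\le1/j$. Up to this time $q$ is bounded, so $\hat P_j=\mathcal E_{t_0\wedge T_j}P$ is a probability measure under which \eqref{cond} holds up to $T_j$. By Lemma \ref{Lmom}, for every $l>0$,
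\[
\hat P_j[T_j\le t_0]\le\hat P_j[A_{t_0\wedge T_j}>l]+\frac{\exp(Cl)}{ju}\le\frac Cl+\frac{\exp(Cl)}{ju}.
\]
Thus $\hat P_j[T_j\le t_0]\to0$, and $\hat P_j$ converges in total variation to $\hat P=\mathcal E_{t_0}I(t_0<T)P$. This measure agrees with $\hat P_j$ on $\mathcal F_{t_0\wedge T_j}$, which proves the first assertion and the identity. Finally, by Lemma \ref{Lmom},
\[
(t-s)P[t<T]\le\int_s^tP[v<T]\,dv\le u\,\hat E[\exp(CA_t)A_t]\le Cu\sqrt{t-s}.\qedhere
\]
\end{proof}

\subsection{Uniqueness in law}
The next lemma is the central step. The coefficients are not Lipschitz at the diagonal, and a perturbation can grow like a power of $r$. We show that two solutions start out closer than $r^{7/4}$, while perturbations grow at most like $r^{49/32}$.

\begin{lem}\label{Luniq}
For every $w$, solutions from $w$ are unique in law.
\end{lem}

\begin{proof}
With an independent one-dimensional Brownian motion $W'$, set $dW=\ip n{dB}$ and $dV=\Pi_ndB+n\,dW'$. Then $\bar W=(V,W)$ is a Brownian motion in $\R^{d+1}$, and \eqref{cond} takes the form \eqref{gen} with
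\[
\Lambda=\big(\sigma(x)q,\ \sigma(y)Qq\big),\qquad\Sigma\,d\bar W=\big(\sigma(x)(\Pi_ndV+n\,dW),\ \sigma(y)(\Pi_ndV-n\,dW)\big).
\]
The side conditions on a solution are properties of its paths. By the Yamada--Watanabe argument, it therefore suffices to show that two solutions $\bs X,\bs X'$ from $w$ with the same $\bar W$ coincide. The coefficients are locally Lipschitz on $\Off$. By Lemmas \ref{Lzv} and \ref{Lmom}, we only need to treat $u=0$, and to prove that the solutions agree up to a positive stopping time. We take $s=0$.

\smallskip
\emph{Step 1: Freezing the coefficients.} Apply the linear map $\sigma(x)^{-1}$, where $x$ is the starting point, to the state space. This changes neither $n$ nor $\rho$. It preserves the bounds $|q_0|\le C$ and $|\nabla q_0|\le C/r$, which are all that we use about $q_0$, here and in Lemma \ref{Lmom}. So we may assume $\sigma(x)=\Id$.

In the coordinates $(z,S)$, the coefficients corresponding to $\sigma\equiv\Id$ are
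\[
\Lambda^0=(4z/r^2,\ 0),\qquad\Sigma^0d\bar W=(2e\,dW,\ \Pi_edV).
\]
Apart from the terms containing $q_0$, the functions $\Lambda$ and $\Sigma$ depend smoothly on $z\ne0$ and on the two values of $\sigma$. They are homogeneous in $z$ of degree $-1$ and $0$, respectively. Hence at a small distance $\omega$ from $(x,x)$, where $r\le\omega$, we have
\begin{equation}\label{freeze}
r|\Lambda-\Lambda^0|+r^2|\nabla(\Lambda-\Lambda^0)|+|\Sigma-\Sigma^0|+r|\nabla(\Sigma-\Sigma^0)|+|\lambda-1|\le C\omega .
\end{equation}

\emph{Step 2: Behavior at time zero.} Fix $\alpha\in(7/15,1/2)$. In this step, $\lesssim$ denotes an inequality that holds almost surely for small $t$, with a random constant. By Lemma \ref{Lmom} and Kolmogorov's criterion, $\omega_t+A_t+|e_t-\theta|\lesssim t^\alpha$. An integrand that is $\lesssim t^\alpha$ has integral $\lesssim t^{2\alpha}$ with respect to $dA$. By time change, the same is true of its integral with respect to $d\bar W$. So \eqref{polar} and \eqref{freeze} yield
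\[
|S_t-x-\Pi_\theta V_t|\lesssim t^{2\alpha},\qquad r_t=2W_t+4A_t+\varrho_t\quad\text{with }|\varrho_t|\lesssim t^{2\alpha}.
\]
Let $\bar r$ be twice the three-dimensional Bessel process driven by $W$, so that $\bar r_t=2W_t+4\int_0^tdv/\bar r_v$. The signs of $1/r-1/\bar r$ and $r-\bar r$ are opposite. Going back to the last zero of $r-\bar r$, we find
\[
|r_t-\bar r_t|\le2\sup_{v\le t}|\varrho_v|\lesssim t^{2\alpha}.
\]
Moreover $t^{1-\alpha}\lesssim\bar r_t\lesssim t^\alpha$, where the lower bound is the Dvoretzky--Erd\H os test \cite{DE}. Hence $t^{1-\alpha}\lesssim r_t$, and the distance from $(Z_t,S_t)$ to $(\bar r_t\theta,\,x+\Pi_\theta V_t)$ is $\lesssim t^{2\alpha}$. The same holds for $\bs X'$. Since $2\alpha>\frac74(1-\alpha)$,
\begin{equation}\label{start}
|\Delta_t|\,r_t^{-7/4}\longrightarrow0\qquad\text{almost surely as }t\downarrow0 .
\end{equation}

\emph{Step 3: Growth of the difference.} Let $\eta$ be small, and take $h,\hat\Delta,G$ from Lemma \ref{Lzv}. Let $\tau$ be the minimum of $h$ and the first time at which $\omega_t+|\Delta_t|/r_t\ge\eta$. Then $\tau>0$ by \eqref{start}. Let $\zeta$ be the $z$-component of $\hat\Delta$, and let $\zeta_\perp=\Pi_e\zeta$. We insert \eqref{freeze} and the first order Taylor expansions of $\Lambda^0$ and $\Sigma^0$ into \eqref{zv}. On $(0,\tau)$ this gives
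\begin{align*}
d\hat\Delta&=\Big(\frac4{r^2}(2\zeta_\perp-\zeta)\,dt+\frac2r\,\zeta_\perp dW,\ \ -\frac1r(\zeta_\perp e^T+e\zeta_\perp^T)\,dV\Big)\\
&\qquad+|\hat\Delta|\,(\eta/r+G)\,\big(O(1/r)\,dt+O(1)\,d\bar W\big).
\end{align*}

If $\hat\Delta$ vanishes at a positive time, it stays zero by Lemma \ref{Lzv}. While it is non-zero, put $v=|\zeta_\perp|^2/|\hat\Delta|^2$ and apply It\^o's formula to $\log|\hat\Delta|$. The first line above contributes three terms to the drift:
\begin{itemize}
\item at most $4v/r^2$ from the $dt$ term, since $\ip\zeta{2\zeta_\perp-\zeta}\le|\zeta_\perp|^2$;
\item $\frac12(4v+2v)/r^2$ from the total quadratic variation;
\item at most $-4v^2/r^2$ from the quadratic variation in the direction of $\hat\Delta$.
\end{itemize}
We have $7v-4v^2\le49/16$ and $G/r\le\eta/r^2+G^2/\eta$. So the drift of $\log|\hat\Delta|$ is at most $(49/16+C\eta)r^{-2}+C_\eta G^2$. By \eqref{polar}, the drift of $\log r$ is at least $(2-C\eta)r^{-2}$.

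Since $\frac74\cdot2-\frac{49}{16}=\frac7{16}$, we can fix $\eta$ such that $\log(|\hat\Delta|r^{-7/4})$ has drift at most $-r^{-2}/4+C_\eta G^2$. Its quadratic variation grows at a rate of at most $C(r^{-2}+G^2)$. Hence, for a small $\vartheta>0$ and a large $C'$,
\[
\Xi_t=\big(|\hat\Delta_t|\,r_t^{-7/4}\big)^\vartheta\exp\Big(-C'\int_0^tG^2\,dv\Big)
\]
is a non-negative local supermartingale on $[t_1,\tau]$, for every $t_1>0$. For $l>0$ the maximal inequality gives
\[
P\Big[t_1<\tau,\ \sup_{[t_1,\tau]}\Xi\ge l\Big]\le E\big[1\wedge(\Xi_{t_1}/l)\big].
\]
By \eqref{start}, the right hand side tends to zero as $t_1\downarrow0$. Thus $\Delta=0$ on $[0,\tau]$.
\end{proof}

\subsection{Existence and continuity up to the diagonal}

\begin{lem}\label{Lcont}
There is a solution from every $w$. For $t\le t_0$ and $f\in C_c(\Off)$, the function
\[
H_tf(w)=\hat E_w\big[f(X_t,Y_t)\exp(J_t)/r_t\big],
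\]
with $f/r=0$ on the diagonal, is bounded and continuous on $[0,t]\times\R^d\times S^{d-1}\times\R_+$. Moreover,
\begin{equation}\label{Hb}
|H_tf(s,x,\theta,u)|\le C\|f\|_\infty(t-s)^{-1/2}.
\end{equation}
\end{lem}

\begin{proof}
Take solutions from $w_j\to w=(s,x,\theta,u)$, and let them be constant before their starting times. By Lemma \ref{Lmom}, the processes $(X^j,Y^j,e^j,A^j)$ are tight. Passing to a subsequence, we may assume that they converge uniformly, almost surely. By Fatou's lemma the limit satisfies $\int_s^{t_0}dv/r_v<\infty$. In particular $r_v>0$ at rational times $v$ arbitrarily close to $s$.

By \eqref{kconv}, the limit solves the martingale problem of \eqref{cond} for test functions in $C_c^\infty(\Off)$. So from any such time $v$ it solves \eqref{cond} until it reaches the diagonal. On this interval $\exp(J)/r$ is a positive local martingale, and hence almost surely bounded. As $|J|\le C\int_s^{t_0}dv/r_v$, the diagonal is not reached. Thus $r>0$ on $(s,t_0]$. The equation holds on all of $[s,t_0]$, because its drift is integrable and its noise coefficient is bounded. The uniform convergence of $e^j$ gives $e_v\to\theta$ as $v\downarrow s$. So the limit is a solution from $w$. Taking $u_j>0$ and using Lemma \ref{Lh}, we obtain existence for every $w$. By Lemma \ref{Luniq}, the law of the limit does not depend on the subsequence.

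The part of the integral $J^j_t$ over $[s+h,t]$ converges in probability, by \eqref{kconv} and because $r$ is bounded away from zero there. By Lemma \ref{Lmom}, the remaining part has $L^1$ norm at most $C\sqrt h$ for large $j$, and the variables $\exp(J^j_t)$ are bounded in $L^2$. Since $f/r$ is bounded and continuous, so is $H_tf$. The bound \eqref{Hb} follows from \eqref{htr} for $u>0$, and by continuity for $u=0$.
\end{proof}

\section{Construction of the coupling and proofs of the main results}\label{secProofs}

\subsection{Existence}
We continue to assume \eqref{bdd}. On the diagonal we set $\Gamma=|m|$ and $rq=e=0$. Let $\bar\Gamma=|\beta|+\|D\|^2/(2r)$. The second term is continuous if it is given the value zero on the diagonal.

\begin{lem}\label{Lloc}
Every weak solution of \eqref{sde} satisfies $d\ell^0(r)\ge2|m(t,X)|\,I(r=0)\,dt$. Equality holds if $r-\int\bar\Gamma\,dt$ is a supermartingale. It holds if and only if
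\begin{equation}\label{dr}
dr=\Gamma\,dt+r\ip q{dB}\qquad\text{at all times.}
\end{equation}
\end{lem}

\begin{proof}
By Tanaka's formula, $I(V=0)\,dV=\frac12d\ell^0(V)\ge0$ for every non-negative continuous semimartingale $V$. Applied to $V=r$, and combined with \eqref{dZ}, this proves the last assertion.

The noise coefficient of $Z$ vanishes on the diagonal, so $I(r=0)\,dZ=I(r=0)\,m\,dt$. Take $V=r-\ip vZ$ for a unit vector $v$, and restrict to $\{r=0\}\subset\{V=0\}$. We get $\frac12d\ell^0(r)\ge\ip vmI(r=0)\,dt$. Letting $v$ run through a countable dense set gives the inequality. If $r-\int\bar\Gamma\,dt$ is a supermartingale, then $\frac12d\ell^0(r)\le\bar\Gamma I(r=0)\,dt=|m|I(r=0)\,dt$.
\end{proof}

\begin{lem}\label{Lex}
The approximations in Theorem \ref{T1} (ii) and (iii) are tight, and each of their limit points is a weak solution of \eqref{sde}, \eqref{stick}.
\end{lem}

\begin{proof}
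Tightness and uniform moment bounds follow from the boundedness of the coefficients. Consider first \eqref{approx}. For fixed $\delta$, the noise coefficient of $Z^\delta$ is bounded by a multiple of $r^\delta$, and it is radial apart from the term $D\,dB$. We apply It\^o's formula to $(|Z^\delta|^2+\eta)^{1/2}$ and let $\eta\downarrow0$. By dominated convergence,
\begin{equation}\label{rdelta}
dr^\delta=I(r^\delta>0)\,\Gamma\,dt+\ip{D^Te}{dB}+2\lambda\rc(r^\delta)\ip n{dB^1}.
\end{equation}
Hence $r^\delta-\int\bar\Gamma\,dt$ is a supermartingale.

By \eqref{kconv}, a limit point $(X,Y)$ has the following properties in its natural filtration.
\begin{itemize}
\item[(a)] $N=X-x-\int b\,dt$ and $\tilde N=Y-y-\int\tilde b\,dt$ are martingales with brackets $\int\sigma\sigma^T(X)\,dt$ and $\int\sigma\sigma^T(Y)\,dt$.
\item[(b)] The martingale problem of \eqref{sde} holds for test functions in $C_c^\infty(\Off)$.
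\item[(c)] $r-\int\bar\Gamma\,dt$ is a supermartingale.
\end{itemize}
By (b), $d[N,\tilde N]=\sigma(X)Q\sigma(Y)^Tdt$ on $\{r>0\}$. By the occupation times formula, the bracket of $N-\tilde N$ does not charge $\{r=0\}$. So on that set $d[N,\tilde N]=d[N,N]$, and the same identity holds. Now $B=\int\sigma(X)^{-1}dN$ is a Brownian motion, and $\tilde N-\int\sigma(Y)Q\,dB$ has zero bracket. This is \eqref{sde}, and \eqref{stick} follows from (c) and Lemma \ref{Lloc}.

For the Euler schemes, $X'$ and $Y'$ are normal given the past, with means $\hat x,\hat y$ and covariance $h\Id$. Uniformly on $\{r\ge\eta\}$, their cross covariance is $h(Q+o(1))$. This gives (a) and (b) in the limit. A reflection occurs only if $|g+z/\sqrt h|>|g|$, and then $X'-Y'=(1+2\sqrt h\ip zg/|z|^2)z$ is a positive multiple of $z$. Therefore
\[
E|X'-Y'|=|E[X'-Y']|=|z|\le r+h|\beta|,
\]
which gives (c).
\end{proof}

\subsection{Last exit decomposition and uniqueness}

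\begin{lem}\label{Lexit}
Let $(X,Y)$ be a weak solution of \eqref{sde}, \eqref{stick} with first meeting time $T$, and let $\nu_s=P[X_s\in\cdot\,,\,X_s=Y_s]$. Then for $f\in C_c(\Off)$ and $t\le t_0$,
\begin{equation}\label{exit}
E[f(X_t,Y_t)]=E[f(X_t,Y_t);t<T]+\int_0^t\!\!\int|m(s,v)|\,H_tf\Big(s,v,\frac{m(s,v)}{|m(s,v)|},0\Big)\,\nu_s(dv)\,ds,
\end{equation}
where the integrand is zero if $m(s,v)=0$.
\end{lem}

\begin{proof}
Let $\eta>0$ be so small that $f=0$ on $\{r\le\eta\}$. Set $\tau_1=T$. Let $\varsigma_j$ be the first time after $\tau_j$ at which $r=\eta$, and let $\tau_{j+1}$ be the first time after $\varsigma_j$ at which $r=0$. Conditioning at the times $\varsigma_j$, and using Lemmas \ref{Lh} and \ref{Luniq}, we get
\begin{equation}\label{up}
E[f(X_t,Y_t);T\le t]=\sum_jE[f(X_t,Y_t);\varsigma_j\le t<\tau_{j+1}]=\int H_tf(s,v,\theta,\eta)\,d\mu_\eta .
\end{equation}
Here $\mu_\eta=\eta\sum_jP[\varsigma_j\le t,\ (\varsigma_j,X_{\varsigma_j},e_{\varsigma_j})\in\cdot\,]$ is a measure on $[0,t]\times\R^d\times S^{d-1}$.

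Let $I_\eta$ be the indicator function of $\bigcup_j[\tau_j,\varsigma_j)$. Then $I(r=0)\le I_\eta\le I(r<\eta)$. For $\psi\in C_b^2([0,t]\times\R^d)$,
\[
\int_0^tI_\eta(s)\,d\big(\psi(s,X_s)Z_s\big)=\eta\sum_{j:\,\varsigma_j\le t}\psi(\varsigma_j,X_{\varsigma_j})\,e_{\varsigma_j}+O(\eta\|\psi\|_\infty).
\]
The It\^o process $\psi(s,X_s)Z_s$ has bounded coefficients on $\{r\le1\}$, and its drift on $\{r=0\}$ is $\psi m$. By \eqref{dr}, the same statements hold with $r$ in place of $Z$, $1$ in place of $e$, and $|m|$ in place of $m$. We take expectations and let $\eta\downarrow0$:
\[
\int\psi\,\theta\,d\mu_\eta\to\int_0^t\!\!\int\psi\,m\,d\nu_s\,ds,\qquad\int\psi\,d\mu_\eta\to\int_0^t\!\!\int\psi\,|m|\,d\nu_s\,ds .
\]

By the second limit, the $(s,v)$-marginals of $\mu_\eta$ converge weakly to $|m|\,d\nu_s\,ds$. In particular the measures $\mu_\eta$ are tight. By the first limit, under any limit point the conditional mean of $\theta$ given $(s,v)$ is $m/|m|$. A probability measure on the unit sphere whose mean is a unit vector is a point mass. Hence $\mu_\eta$ converges weakly to $|m|\,\delta_{m/|m|}(d\theta)\,d\nu_s\,ds$. By Lemma \ref{Lcont}, we can pass to the limit in \eqref{up}.
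\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Assume \eqref{bdd} first. A solution exists by Lemma \ref{Lex}. Consider two solutions with the same initial value, with diagonal parts $\nu_t$ and $\nu_t'$. Let $\Psi(t)$ be the total mass of $|\nu_t-\nu_t'|$. The first term on the right of \eqref{exit} is the same for both, by Lemmas \ref{Lh} and \ref{Luniq}. So by \eqref{Hb}, the restrictions to $\Off$ of the two laws at time $t$ differ by a signed measure of total variation at most $C\int_0^t(t-s)^{-1/2}\Psi(s)\,ds$.

The law of $X_t$ is the same for both solutions, since \eqref{eqX} has a unique solution. It is the sum of $\nu_t$ and the first marginal of the restriction to $\Off$. Consequently
\[
\Psi(t)\le C\int_0^t(t-s)^{-1/2}\,\Psi(s)\,ds\le C^2\pi\int_0^t\Psi(s)\,ds,
\]
where the second inequality comes from iterating the first. Gronwall's lemma gives $\Psi=0$. Hence the law of $(X_t,Y_t)$ is determined for every $t$. The same holds for any initial time.

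By Lemma \ref{Lloc} and It\^o's formula, the system \eqref{sde}, \eqref{stick} is equivalent to a martingale problem. The test functions are those in $C_c^\infty(\R^{2d})$ together with $\arctan|x-y|$, on which the generator is read off from \eqref{dr}. Countably many of them suffice. Uniqueness of the one-dimensional distributions therefore implies uniqueness in law and the strong Markov property, with respect to any filtration for which the process is a solution; see \cite[Section 4.4]{EK} and \cite[Section 6.2]{SV}. Parts (ii) and (iii) now follow from Lemma \ref{Lex}. If $x=y$, then \eqref{exit} and \eqref{Hb} give $P[X_t\ne Y_t]\le C\sqrt t$.

Under Assumption \ref{A1}, multiply the drifts by a continuous cut-off function, and compose $\sigma$ with the projection onto a ball. This gives coefficients that satisfy \eqref{bdd} and are unchanged for $t\le l$ and $|x|\le l$. By \cite[Section 4.6]{EK}, the martingale problem stopped at the exit from $\{t<l,\ |x|<l,\ |y|<l\}$ is well posed. The exit times tend to infinity with $l$, because each component solves \eqref{eqX} or \eqref{eqY} until then. Hence the original problem is well posed, and (i) follows. The approximations for the original and the truncated coefficients agree up to the exit time. By the portmanteau theorem, the upper limit of their exit probabilities before a fixed time tends to zero as $l\to\infty$. So (ii) and (iii) carry over as well.
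\end{proof}

\subsection{Long time behavior}
From now on, Assumptions \ref{A1} and \ref{A2} are in force. We use the gluing construction of Yamada and Watanabe. If a filtered probability space carries a Brownian motion $W$, a weak solution of another equation driven by $W$ can be attached to it by sampling from its conditional law given $W$. The Brownian motions of the original space remain Brownian motions in the enlarged filtration.

We also use the following facts from \cite[Lemma 4, Theorems 4 and 5]{EZ}. They hold for $M>0$ and any Lipschitz function $a$ with $a(0)=0$ and $\limsup_{r\to\infty}a(r)/r<0$. Equation \eqref{oned} has a weak solution, which is unique in law. It is the limit in law, along a sequence $\delta\downarrow0$, of the solutions $\xi^\delta$ of the equation with $\rc(\xi)$ in place of $I(\xi>0)$. The function $g_M(t,r)=P_r[\xi_t>0]$ is non-decreasing in $r$, and $g_M(t,0)\le\pi_M$. We put $g_0=F$, which is non-decreasing in $r$ as well.

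\begin{lem}\label{Lsub}
If such a function $a$ is subadditive, then $g_M(t,u+v)\le F(t,u)+g_M(t,v)$ for all $M,u,v\ge0$ and $t>0$.
\end{lem}

\begin{proof}
Let $(\xi^2,W^2)$ solve \eqref{oned} from $v$. Let $W^1$ be a Brownian motion with $[W^1,W^2]_t=-t/2$, and let $\xi^1$ solve the equation with $M=0$ from $u$, driven by $W^1$. By L\'evy's characterization, $W=W^1+\int I(\xi^2>0)\,dW^2$ is a Brownian motion. Attach a solution $\xi$ of \eqref{oned} from $u+v$ driven by $W$.

Let $T$ be the absorption time of $\xi^1$, and let $\zeta=\xi-\xi^1-\xi^2$. On any interval before $T$ on which $\zeta>0$, we have $\xi>0$, and the noise terms cancel. There
\[
\dot\zeta=a(\xi)-a(\xi^1)-a(\xi^2)\le a(\xi)-a(\xi^1+\xi^2)\le\operatorname{Lip}(a)\,\zeta .
\]
Since $\zeta_0=0$, we get $\zeta\le0$ up to time $T$, and so $\xi_T\le\xi_T^2$. By the strong Markov property and monotonicity,
\[
g_M(t,u+v)\le P[T>t]+E[g_M(t-T,\xi^2_T);T\le t]\le F(t,u)+g_M(t,v).\qedhere
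\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The mean absorption time $\int_0^\infty F(t,r)\,dt$ has derivative $\Theta_0$ at $r=0$, by its expression in terms of the scale function and the speed measure. Fatou's lemma gives $\int_0^\infty k\le\Theta_0$.

Let
\[
a_*(r)=\inf\Big\{\sum_{i=1}^ja(t_ir):\ j\in\mathbb N,\ t_i\ge0,\ \sum_it_i=1\Big\}.
\]
This function is Lipschitz and subadditive, with $a_*(0)=0$ and $a_*\le a$. Subdividing the segment from $y$ to $x$ shows that $\ip e{b(t,x)-b(t,y)}\le a_*(r)$. Hence by \eqref{dr},
\begin{equation}\label{drI}
dr=\Gamma\,dt+2\ip e{dB},\qquad\Gamma\le a_*(r)+|m(t,Y)|\le a(r)+|m(t,Y)| .
\end{equation}

Under Assumption \ref{A3}, the domination now follows as in \cite{EZ}. By \eqref{rdelta} and the one-dimensional comparison theorem, $r^\delta\le\xi^\delta$ when both are driven by the same noise. The inequality passes to a joint weak limit, in which $(X,Y)$ is the sticky coupling by Theorem \ref{T1}. This argument applies to $a$ and to $a_*$.

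Replacing $a$ by $a_*$ can only decrease $F$, $k$ and $\pi_M$. So for the two bounds we may assume that $a$ is subadditive. The domination and Lemma \ref{Lsub} then give \eqref{B2}:
\[
P[X_t\ne Y_t]\le g_M(t,|x-y|)\le F(t,|x-y|)+g_M(t,0)\le F(t,|x-y|)+\pi_M .
\]

For \eqref{B1}, recall that $F$ is $C^{1,2}$ on $(0,\infty)\times[0,\infty)$ and solves $\partial_tF=2\partial_r^2F+a\,\partial_rF$ with $F(t,0)=0$. Lemma \ref{Lsub} with $M=0$ shows that $F(t,\cdot)$ is subadditive, and so $0\le\partial_rF(t,r)\le k(t)$. By \eqref{drI}, the drift of $s\mapsto F(t-s,r_s)$ is at most $k(t-s)|m(s,Y_s)|$, both on $\{r_s>0\}$ and on $\{r_s=0\}$. As $s\uparrow t$, this process tends to $1$ on $\{r_t>0\}$. Localization and Fatou's lemma give \eqref{B1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $(X,X')$ be the sticky coupling from $(x,x')$ for the pair of drifts $(b,b)$, and let $B$ and $B'$ be the Brownian motions driving $X$ and $X'$. By Theorem \ref{T2} and the Markov property, $X=X'$ on $[t/2,\infty)$ outside an event of probability at most $F(t/2,|x-x'|)$. Attach sticky couplings for $(b,\tilde b)$, one from $(x,y)$ driven by $B$ and one from $(x',y')$ driven by $B'$. By pathwise uniqueness for \eqref{eqX}, they have the form $(X,Y)$ and $(X',Y')$.

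Let $r,r'$ be the two distance processes, and put $\chi=f_M(r)+f_M(r')$. By \eqref{fM} and \eqref{drI}, each summand $f_M(r)$ has drift at most $-\epsilon_M-c_Mf_M(r)$ where it is positive, and at most $M$ where it vanishes. In particular $E\chi_s\le\chi_0+2M/c_M$ for all $s$. On $\{\chi>0\}$, the drift of $\chi$ is at most
\[
-\epsilon_M-c_M\chi+M\,I(rr'=0).
\]
When exactly one of $r,r'$ vanishes, only one summand carries noise, and so $d[\chi]\ge\phi_M^2\,dt$.

Define a concave function $\psi$ by $\psi(0)=0$ and
\[
\psi'(v)=\exp\big(-2M\phi_M^{-2}\min(v,2M/c_M)\big).
\]
In It\^o's formula for $\psi(\chi)$, the second order term compensates $M\psi'(\chi)I(rr'=0)$ if $\chi<2M/c_M$. Otherwise $M\le c_M\chi/2$. So on $\{\chi>0\}$ the drift of $\psi(\chi)$ is at most
\[
-\psi'(\chi)(\epsilon_M+c_M\chi/2)\le-2\gamma\,(1+\psi(\chi)).
\]
Let $\tau$ be the first zero of $\chi$ in $[t/2,\infty)$. It follows that
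\[
P[\tau>t]\le\ee^{-\gamma t}(1+E\chi_{t/2})\le\ee^{-\gamma t}\big(1+2M/c_M+|x-y|+|x'-y'|\big).
\]
If $X_{t/2}=X'_{t/2}$ and $\tau\le t$, then all four processes coincide at time $\tau$. By the strong Markov property, the two pairs then have the same conditional law at time $t$. This proves the estimate.

In the time-homogeneous case, Assumptions \ref{A2} and \ref{A3} imply that the second moments of $X_s$ and $Y_s$ are bounded in $s$. Integrating the estimate with respect to $p_s(x,y;dx'dy')$ shows that $p_t(x,y;\cdot)$ is Cauchy in total variation as $t\to\infty$. By \eqref{Fbound}, the rate is at least $\min(\gamma,c_0/2)$. The limit is invariant and does not depend on $(x,y)$, so it is the only invariant probability measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Fix $h>0$. For $j\ge0$, let $Y^j$ be the diffusion starting at $y$ with drift $\tilde b$ before time $jh$ and drift $b$ afterwards. We first couple $Y^j$ with $Y^{j+1}$.

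Let them agree up to time $jh$. Given their common position at that time, let $\mu$ and $\tilde\mu$ be their path laws on $[jh,(j+1)h]$. By Girsanov's theorem and Pinsker's inequality, $\|\mu-\tilde\mu\|_{TV}\le M\sqrt h/2$. The laws of the two endpoints are at $L^1$ Wasserstein distance at most $2M/(c_0\phi_0)$. Indeed, under the sticky coupling the drift of $f_0(r)$ is at most $M-c_0f_0(r)$ by \eqref{fM} and \eqref{drI}, and $r\le2f_0(r)/\phi_0$.

Put the mass $\mu\wedge\tilde\mu$ on pairs of identical paths. Couple the two remainders so that their endpoints are optimally coupled for the Euclidean distance. The difference of the remainders is still $\mu-\tilde\mu$. So by Kantorovich--Rubinstein duality, the mean distance of the endpoints is at most $2M/(c_0\phi_0)$. These choices can be made measurably in the starting position \cite[Corollary 5.22]{Vi}. After time $(j+1)h$ both drifts equal $b$, and we use the sticky coupling for $(b,b)$. By Theorem \ref{T2} and \eqref{Fbound},
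\[
P[Y^j_t\ne Y^{j+1}_t]\le
\begin{cases}
M\sqrt h/2&\text{for all }t,\\[2pt]
\dfrac{2M}{\epsilon_0\phi_0\,(\ee^{c_0ih}-1)}&\text{for }t\ge(j+1+i)h,\ i\ge1.
\end{cases}
\]

Couple $X$ with $Y^0$ by the sticky coupling for $(b,b)$, and glue all these couplings along the sequence $X,Y^0,Y^1,\dots$. Define $Y_t=Y^j_t$ for any $j$ with $jh\ge t$. This process has the law of the solution of \eqref{eqY}. For given $t$, we sum over all $j$ with $jh\le t$. We use the first bound for the two largest values of $j$, and the second bound for the others. If $\ee^{c_0h}\ge2$, this gives
\[
P[X_t\ne Y_t]\le F(t,|x-y|)+M\sqrt h+\frac{8M}{\epsilon_0\phi_0}\,\ee^{-c_0h}.
\]
It remains to choose $h$ such that $\ee^{c_0h}=2+8\sqrt{c_0}/(\epsilon_0\phi_0)$.
\end{proof}

\appendix
\section{Computations for Example \ref{exOU}}

Let $M=0$ and $r=|x-y|$. Before absorption, $\ee^{Kt}\xi_t=r+2\int_0^t\ee^{Ks}dW_s$. By the reflection principle,
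\[
F(t,r)=P\Big[|g|\le\tfrac r2\sqrt{2K/(\ee^{2Kt}-1)}\Big]
\]
for a standard normal variable $g$. This is the total variation distance of two normal laws with covariance $(1-\ee^{-2Kt})\Id/(2K)$ whose means are at distance $r\ee^{-Kt}$.

Now let $M>0$, and let $B,\tilde B$ be Brownian motions for a common filtration. Then $\zeta=\ip m{X-Y}/M$ satisfies $d\zeta=(M-K\zeta)\,dt+dN$, where $N$ is a martingale with $d[N]\le4\,dt$. In particular $E|\zeta_t|$ is bounded. Define a continuous function $u$ by $u=0$ on $(-\infty,0]$ and
\[
u'(r)=\frac12\int_0^\infty\exp\Big(\frac12\int_r^{r+v}(M-Ks)\,ds\Big)dv\qquad\text{for }r>0 .
\]
On $(0,\infty)$ it is concave and satisfies $2u''+(M-Kr)u'=-1$, and $u'(0+)=\Theta_M$. The right local time of $\zeta$ at zero exceeds the left one by $2M\int I(\zeta=0)\,ds$, see \cite[Theorem VI.1.7]{RY}. The It\^o--Tanaka formula therefore gives
\[
E[u(\zeta_t)]-u(\zeta_0)\ \ge\ -\int_0^tP[\zeta_s\ne0]\,ds+M\Theta_M\int_0^tP[\zeta_s=0]\,ds .
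\]
The left hand side is bounded in $t$, and $X_s=Y_s$ implies $\zeta_s=0$. Hence
\[
\limsup_{t\to\infty}\frac1t\int_0^tP[X_s=Y_s]\,ds\le\frac1{1+M\Theta_M}=1-\pi_M .
\]

\begin{thebibliography}{99}

\bibitem{DES} S. Darshan, A. Eberle, G. Stoltz, \emph{Sticky coupling as a control variate for sensitivity analysis}, arXiv:2409.15500.

\bibitem{DEEGM} A. Durmus, A. Eberle, A. Enfroy, A. Guillin, P. Monmarch\'e, \emph{Discrete sticky couplings of functional autoregressive processes}, arXiv:2104.06771.

\bibitem{DEGS} A. Durmus, A. Eberle, A. Guillin, K. Schuh, \emph{Sticky nonlinear SDEs and convergence of McKean--Vlasov equations without confinement}, Stoch. Partial Differ. Equ. Anal. Comput., doi:10.1007/s40072-023-00315-8.

\bibitem{DE} A. Dvoretzky, P. Erd\H os, \emph{Some problems on random walk in space}, Proc. Second Berkeley Symposium (1951), 353--367.

\bibitem{Eb} A. Eberle, \emph{Reflection couplings and contraction rates for diffusions}, Probab. Theory Related Fields 166 (2016), 851--886.

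\bibitem{EZ} A. Eberle, R. Zimmer, \emph{Sticky couplings of multidimensional diffusions with different drifts}, Ann. Inst. Henri Poincar\'e Probab. Stat. 55 (2019), 2370--2394; arXiv:1612.06125.

\bibitem{EK} S. N. Ethier, T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{GLWY} A. Guillin, C. L\'eonard, L. Wu, N. Yao, \emph{Transportation-information inequalities for Markov processes}, Probab. Theory Related Fields 144 (2009), 669--695.

\bibitem{Ho} C. J. Howitt, \emph{Stochastic flows and sticky Brownian motion}, PhD thesis, University of Warwick, 2007.

\bibitem{IKPY} T. Ichiba, I. Karatzas, V. Prokaj, M. Yan, \emph{Stochastic integral equations for Walsh semimartingales}, Ann. Inst. Henri Poincar\'e Probab. Stat. 54 (2018); arXiv:1505.02504.

\bibitem{Kr} N. V. Krylov, \emph{Lectures on Elliptic and Parabolic Equations in Sobolev Spaces}, Amer. Math. Soc., 2008.

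\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LSZ} N. Lin, A. Smith, Y. Q. Zhao, \emph{Second-order perturbation bounds for Gibbs samplers under strong spatial mixing}, arXiv:2609.13495.

\bibitem{LR} T. Lindvall, L. C. G. Rogers, \emph{Coupling of multidimensional diffusions by reflection}, Ann. Probab. 14 (1986), 860--872.

\bibitem{Ma} B. Maisonneuve, \emph{Exit systems}, Ann. Probab. 3 (1975), 399--411.

\bibitem{RY} D. Revuz, M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{RS} D. Rudolf, N. Schweizer, \emph{Perturbation theory for Markov chains via Wasserstein distance}, Bernoulli 24 (2018); arXiv:1503.04123.

\bibitem{SV} D. W. Stroock, S. R. S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.

\bibitem{TW} S. Takanobu, S. Watanabe, \emph{On the existence and uniqueness of diffusion processes with Wentzell's boundary conditions}, J. Math. Kyoto Univ. 28 (1988), 71--80.

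\bibitem{To} W. Touhami, \emph{Sticky Walsh diffusions with general spinning measures}, arXiv:2611.38737.

\bibitem{Ve} A. Yu. Veretennikov, \emph{On strong solutions and explicit formulas for solutions of stochastic integral equations}, Math. USSR Sb. 39 (1981), 387--403.

\bibitem{Vi} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

\bibitem{Zh} X. Zhang, \emph{Stochastic homeomorphism flows of SDEs with singular drifts and Sobolev diffusion coefficients}, Electron. J. Probab. 16 (2011), 1096--1116.

\bibitem{Zv} A. K. Zvonkin, \emph{A transformation of the phase space of a diffusion process that removes the drift}, Math. USSR Sb. 22 (1974), 129--149.

\end{thebibliography}

\end{document}
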